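\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bose-Einstein condensation implies anomalous fluctuations of the condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
{\it We prove that if a Bose system in a periodic box of volume $V$ has a
condensate at fixed density and nonzero temperature, then
$\langle\delta N_0^2\rangle$ grows at least as fast as $V^{4/3}$. The proof
covers arbitrary interactions, including hard cores, and uses neither
Bogoliubov theory nor hydrodynamics. For a homogeneous phase with smooth
repulsive or Lennard-Jones forces we show that every limiting distribution of
$N_0$ on the scale $V^{2/3}$ contains the Bogoliubov distribution, rescaled by
the condensate fraction, as a convolution factor. The variance of this factor
is therefore an exact lower bound. The result extends to trapped gases.}
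\end{abstract}

\maketitle

The number $N_0$ of atoms in a Bose-Einstein condensate can now be measured
accurately enough to resolve its equilibrium fluctuations \cite{EXP}. This has
drawn new attention to an old problem of statistical mechanics (for a review
see \cite{REV}). For the ideal gas in the canonical ensemble the answer is
known. In a box of volume $V=L^3$ the variance of $N_0$ grows as $V^{4/3}$ and
the distribution is not Gaussian \cite{ZUK,CD}, while in a harmonic trap the
variance is extensive \cite{POL}.

Giorgini, Pitaevskii and Stringari \cite{GPS} found, within Bogoliubov theory,
that the $V^{4/3}$ law survives the inclusion of interactions. Meier and
Zwerger \cite{MZ} derived it for strongly interacting superfluids from quantum
hydrodynamics. Zwerger \cite{ZW} argued that at all temperatures below the
transition
\begin{equation}
\langle\delta N_0^2\rangle\simeq A\Big(\frac{n_0}{n_s}\Big)^2
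\Big(\frac{mk_BT}{\hbar^2}\Big)^2V^{4/3},\qquad
A=\frac{1}{8\pi^4}\sum_{{\bf n}\in\mathbb Z^3\setminus0}
\frac1{|{\bf n}|^4}\simeq0.0212,
\label{hydro}
\end{equation}
where $n_0$ and $n_s$ are the condensate and superfluid densities \cite{N1}.
The full distribution in Bogoliubov theory was obtained in Ref.~\cite{KKS}.
All these calculations rest on an effective quadratic theory. Other
approximations give normal fluctuations \cite{IDZ}, the anomaly has been
attributed to an inconsistent expansion \cite{YUK}, and the review \cite{REV}
still describes the matter as controversial. The closest rigorous results
known to us are of two kinds. In the mean-field scaling, where the interaction
weakens as $N$ grows, the limiting law of the number of excited particles has
been determined \cite{DNR}. For classical magnets, the related divergence of
the longitudinal susceptibility \cite{PP} has been obtained from special
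correlation inequalities \cite{LP}. Neither applies to a Bose fluid with a
fixed interaction in the thermodynamic limit.

In this letter we treat that limit for the exact Gibbs state. We first derive
an inequality, valid at finite $N$ and for any interaction, which shows that
condensation excludes normal fluctuations [Eqs.~(\ref{finite}) and
(\ref{first})]. For a homogeneous phase we then prove a convolution law for the
distribution of $N_0$ [Eq.~(\ref{conv})]. It gives a lower bound on the
variance with precisely the coefficient $A$ [Eq.~(\ref{sharp})]. We do not
prove a matching upper bound.

We set $\hbar=m=k_B=1$ and $\beta=1/T$, and consider $N$ bosons in a periodic
box with
\begin{equation}
H=\sum_{l=1}^N\frac{{\bf p}_l^2}{2}+W({\bf r}_1,\dots,{\bf r}_N).
\end{equation}
The potential $W$ is real, symmetric, translation invariant and bounded below.
Hard cores are imposed as Dirichlet conditions, the wave functions being
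extended by zero. Let $\Omega$ be the square root of the canonical density
matrix. It is a unit vector for the scalar product
$(B,B')={\rm Tr}\,B^\dagger B'$, with norm $\|\cdot\|_2$, and
$\langle B\rangle=(\Omega,B\Omega)$. The operator norm is written $\|\cdot\|$.
For a one-particle operator $z$ we put $\hat z=\sum_lz_l$, so that
$\|\hat z\|\le N\|z\|$. In particular $N_0=\hat P$, where $P$ projects on the
constant orbital $\chi_0$.

The physical idea is that a phase modulation of wavelength $L$ and amplitude
$L^{-1/2}$ costs an energy which stays finite as $L\to\infty$, but lowers $N_0$
by an amount of order $L^2$. Given a smooth real function $\varphi({\bf r})$,
the modulation is generated by $\Phi=\hat\varphi$, and we define
$DB=i[\Phi,B]$. Let $E_i$ be the eigenvalues of $H$ and $w_i$ their Gibbs
weights, and put $y_{ij}=\beta(E_j-E_i)$. The $f$-sum rule reads
\begin{equation}
\sum_{ij}|\Phi_{ij}|^2\,y_{ij}(w_i-w_j)=
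\beta\Big\langle\sum_l|\nabla\varphi({\bf r}_l)|^2\Big\rangle\equiv I .
\label{fsum}
\end{equation}
It holds also with hard cores, since multiplication by $\Phi$ preserves the
form domain of $H$. The elementary inequality
$4(\sqrt w-\sqrt{w'})^2\le(w-w')\ln(w/w')$ then gives
\begin{equation}
\|D\Omega\|_2^2\le I/4 .
\label{skew}
\end{equation}
By cyclicity of the trace,
\begin{equation}
\langle DB\rangle=-(D\Omega,B\Omega)-(\Omega,B\,D\Omega),
\label{parts}
\end{equation}
and hence
\begin{equation}
|\langle DB\rangle|\le\tfrac12\sqrt I\,
\big(\|B\Omega\|_2+\|B^\dagger\Omega\|_2\big).
\label{bog}
\end{equation}
This is a form of Bogoliubov's inequality \cite{HOH}. It is normally used to
bound transverse fluctuations, and it says nothing for $B=N_0$, because
$\langle DN_0\rangle=0$. We apply it instead to two nonlinear functions of
$DN_0$.

Let $Q$ be a bounded observable, with $\delta Q=Q-\langle Q\rangle$ and
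$\sigma=\|\delta Q\,\Omega\|_2$. Write $Q'=DQ$ and $Q''=DQ'$, and let
$c\ge\|Q''\|$. For $\alpha>0$ define
\[
G=(Q'-i\alpha)^{-1},\qquad G_0=i/\alpha,\qquad
h=\big\langle Q'^2/(Q'^2+\alpha^2)\big\rangle .
\]
Then $\|G\|\le1/\alpha$. Since $G-G_0=-G_0Q'G$, both $(G-G_0)\Omega$ and
$(G-G_0)^\dagger\Omega$ have norm $\sqrt h/\alpha$. First take $B=G-G_0$ in
(\ref{bog}). From
\[
-DB=GQ''G=G_0^2Q''+(G-G_0)Q''G+G_0Q''(G-G_0)
\]
and the Schwarz inequality we find
\begin{equation}
|\langle Q''\rangle|\le(2c+\alpha\sqrt I)\sqrt h .
\label{step1}
\end{equation}
Next take $B=G\,\delta Q$, for which $DB=GQ'-GQ''G\,\delta Q$. The average of
the first term has real part $h$, and that of the second is at most
$c\sigma/\alpha^2$ in modulus. Moreover $\|B\Omega\|_2\le\sigma/\alpha$, and
commuting $\delta Q$ through $G^\dagger$ gives
$\|B^\dagger\Omega\|_2\le\sigma/\alpha+\|[Q,Q']\|/\alpha^2$. Therefore
\begin{equation}
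\alpha^2h\le(c+\alpha\sqrt I)\,\sigma+\tfrac12\sqrt I\,\|[Q,Q']\| .
\label{step2}
\end{equation}
Choosing $\alpha=3c/\sqrt I$ and eliminating $h$ between (\ref{step1}) and
(\ref{step2}), we obtain
\begin{equation}
\sigma\ge\frac{9\,\langle Q''\rangle^2}{100\,c\,I}
-\frac{\sqrt I}{8c}\,\|[Q,Q']\| .
\label{second}
\end{equation}

Now let $Q=N_0$ and $\varphi=\sqrt2\cos{\bf k}\cdot{\bf r}$, with
${\bf k}=2\pi{\bf n}/L\ne0$, so that $I=\beta Nk^2$. The orbitals $\chi_0$,
$\chi_1=\varphi\chi_0$ and $\chi_2=\sqrt2\cos(2{\bf k}\cdot{\bf r})\chi_0$ are
orthonormal, and
\[
[\varphi,[\varphi,P]]=2P-2|\chi_1\rangle\langle\chi_1|
+\big(|\chi_2\rangle\langle\chi_0|+|\chi_0\rangle\langle\chi_2|\big)/\sqrt2 .
\]
This operator has norm $1+\sqrt{3/2}$, so we may take $c=9N/4$. Also
$\|[P,[\varphi,P]]\|=1$, so $\|[Q,Q']\|\le N$. Translation and time-reversal
invariance give
$\langle Q''\rangle=-2(\langle N_0\rangle-\langle N_{\bf k}\rangle)$, where
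$N_{\bf k}$ is the occupation of the plane wave ${\bf k}$. Thus
\begin{equation}
\langle\delta N_0^2\rangle^{1/2}\ge\frac{4T}{25k^2}
\left(\frac{\langle N_0\rangle-\langle N_{\bf k}\rangle}{N}\right)^2
-\frac{k}{18}\sqrt{\frac NT}
\label{finite}
\end{equation}
for all $N$, $L$, $T>0$ and ${\bf k}\ne0$.

Suppose that $\langle N_0\rangle\ge\eta N$ with $\eta>0$. More than $8/\eta$
nonzero vectors ${\bf n}$ have all their components bounded in modulus by
$\lceil\eta^{-1/3}\rceil\le2\eta^{-1/3}$. Since the occupations add up to $N$,
one of these vectors has $\langle N_{\bf k}\rangle\le\eta N/8$, and for it
$k^2\le48\pi^2\eta^{-2/3}/L^2$. At fixed density the last term of
(\ref{finite}) is only $O(L^{1/2})$. Restoring the units, we have our first
result.

{\it For any interaction and any $T>0$, if $N/V\to n>0$ and
$\eta=\liminf\langle N_0\rangle/N$, then}
\begin{equation}
\liminf_{V\to\infty}\frac{\langle\delta N_0^2\rangle^{1/2}}{V^{2/3}}
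\ge\frac{\eta^{8/3}}{4000}\,\frac{mk_BT}{\hbar^2}.
\label{first}
\end{equation}

Every proof of condensation thus becomes a proof of anomalous fluctuations.
The main theorem of the recent preprint \cite{OAI} states that for hard spheres
of any diameter, at each sufficiently small density, there is a fixed $T>0$ at
which the canonical state in the periodic box has $\eta>0$. Granting that
theorem, $\langle\delta N_0^2\rangle\ge{\rm const}\times V^{4/3}$ in this gas.

The argument also covers hard-core bosons with nearest-neighbour hopping on the
cubic lattice, in the grand canonical state at half filling. This is the
spin-1/2 $XY$ model, for which $\eta>0$ at low temperature is a classical
theorem \cite{DLS}. Take $Q=V^{-1}\sum_{xy}b_x^\dagger b_y$ and
$\Phi=\sum_x\varphi(x)b_x^\dagger b_x$. Equation (\ref{second}) used only
(\ref{bog}), which holds with any $I\ge\beta\langle[\Phi,[H,\Phi]]\rangle$, and
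so with $I={\rm const}\times\beta Vk^2$. Counting terms shows that $\|Q''\|$
and $\|[Q,Q']\|$ are $O(V)$, and $\langle Q''\rangle$ is the same as before.
The variance is again at least a constant times $V^{4/3}$.

The constant in (\ref{first}) is far smaller than Eq.~(\ref{hydro}) suggests.
To reach the coefficient $A$ we study the whole distribution of $N_0$. We now
let $N/V\to n$ and $\langle N_0\rangle/N\to\eta=n_0/n>0$ at fixed $T$, with
mean total and kinetic energies $O(N)$. For each pair $\pm{\bf n}\neq0$
consider the two functions
\[
\frac{\sqrt2\cos2\pi{\bf n}\cdot{\bf y}}{2\pi|{\bf n}|},\qquad
\frac{\sqrt2\sin2\pi{\bf n}\cdot{\bf y}}{2\pi|{\bf n}|}
\]
of ${\bf y}={\bf r}/L$. Let $f_1,\dots,f_M$ be any fixed finite set of them.
Then
\begin{equation}
\int\nabla f_a\cdot\nabla f_b\,d{\bf y}=\delta_{ab},\qquad
\eta\int f_af_b\,d{\bf y}=\lambda_a\delta_{ab},\qquad
\lambda_a=\frac{\eta}{4\pi^2|{\bf n}_a|^2}.
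\label{modes}
\end{equation}
Let $D_a$ be the derivation associated with
$\varphi_a({\bf r})=(TL^2/N)^{1/2}f_a({\bf r}/L)$. With $\bar N$ an arbitrary
$L$-dependent number, we introduce
\begin{equation}
X=\frac{N_0-\bar N}{TL^2},\qquad
\xi_a=-\frac{D_aX}{2\lambda_a},\qquad
S_a=\beta D_aH=-\frac\beta2\sum_l
({\bf p}\cdot\nabla\varphi_a+\nabla\varphi_a\cdot{\bf p})_l .
\label{ops}
\end{equation}
Physically, $\xi_a$ is a Fourier component of the phase of the condensate and
$S_a$ is one of the longitudinal current. Their derivatives are
\begin{equation}
K_{ab}\equiv D_aS_b=\frac1N\sum_l(\nabla f_a\cdot\nabla f_b)_l,\qquad
C_{ab}\equiv D_a\xi_b=\frac1{2\lambda_bN}\sum_l[f_a,[f_b,P]]_l .
\label{KC}
\end{equation}

We assume that the state is a homogeneous phase, in the following sense.

(a) There is no phase separation: $N^{-1}\sum_lf({\bf r}_l/L)$ tends to
$\int f\,d{\bf y}$ in mean square for every smooth periodic $f$.

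(b) There is a single condensate: the largest mean occupation of an orbital
orthogonal to $\chi_0$ is $o(N)$.

We also need classical equipartition for the long-wavelength current:

(c) $\langle S_a^2\rangle-\langle K_{aa}\rangle\to0$ for each $a$.

Property (c) can be proved for a large class of forces. Let $W$ be the sum over
pairs, periodic images included, of a potential $v$ which is twice continuously
differentiable away from the origin. Put
\[
\tilde v({\bf r})=\sup_{|{\bf r}'-{\bf r}|\le r/2}
\big(r'|\nabla v({\bf r}')|+r'^2|\nabla\nabla v({\bf r}')|\big).
\]
We call $v$ regular if, for some $\delta>0$, the pair sum of $v-\delta\tilde v$
is bounded below by $-{\rm const}\times N$. By the usual stability criteria
\cite{RUE}, this includes the Lennard-Jones potential and all smooth
finite-range $v\ge0$ with $v(0)>0$. For regular $v$ the pair sum of $\tilde v$
has mean $O(N)$, because the energy does.

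To prove (c) we bound the quantum correction to equipartition by a higher sum
rule, as in Ref.~\cite{HAR}. We drop the index $a$. Using
$|S_{ij}|=|y_{ij}\Phi_{ij}|$, Eq.~(\ref{fsum}) and
$1\le(y/2)\coth(y/2)\le1+y^2/12$, we get
\begin{equation}
0\le\langle S^2\rangle-\langle K\rangle
\le\frac1{12}\sum_{ij}|S_{ij}|^2y_{ij}(w_i-w_j)
\le\frac{\beta}{12}\,{\cal E}''(0),
\label{third}
\end{equation}
where ${\cal E}(\tau)=\langle e^{-i\tau S}He^{i\tau S}\rangle$. The last step
follows from Fatou's lemma on dividing by $\tau^2$ the identity
\[
\beta[{\cal E}(\tau)+{\cal E}(-\tau)-2{\cal E}(0)]
=\sum_{ij}|(e^{i\tau S})_{ij}|^2y_{ij}(w_i-w_j),
\]
whose terms are nonnegative.

The operator $e^{i\tau S}$ moves every particle along the flow of
${\bf u}=\beta\nabla\varphi$. This field has size $L^{-3/2}$, and each spatial
derivative brings a factor $1/L$. In comoving coordinates the kinetic energy is
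obtained by replacing each $\nabla$ by $J_\tau\nabla+{\bf j}_\tau$. Here
$J_\tau$ is the inverse transposed Jacobian matrix and ${\bf j}_\tau$ comes
from the volume element, so $J_0=1$ and ${\bf j}_0=0$. Their first and second
$\tau$-derivatives are $O(L^{-5/2})$ and $O(L^{-5})$. The separation of a pair
at distance $r$ has derivatives $O(L^{-5/2})r$ and $O(L^{-5})r$, so the second
derivative of its interaction energy is $O(L^{-5})\tilde v$. Altogether
${\cal E}''(0)=O(NL^{-5})=O(L^{-2})$, and (c) holds for every regular
potential.

From now on only (a), (b) and (c) are used. Equation (\ref{parts}) with $B=S_a$
gives $2\,{\rm Re}(D_a\Omega,S_a\Omega)=-\langle K_{aa}\rangle$. Together with
(\ref{skew}) this yields
\begin{equation}
\|D_a\Omega+\tfrac12S_a\Omega\|_2^2\le
\tfrac14\big(\langle S_a^2\rangle-\langle K_{aa}\rangle\big)\to0 .
\label{vacuum}
\end{equation}

Suppose that $X$ has a limiting distribution along some sequence of boxes. We
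claim that
\begin{equation}
\|(K_{ab}-\delta_{ab})\Omega\|_2\to0,\qquad
\|(C_{ab}-\delta_{ab})\Omega\|_2\to0 .
\label{lln}
\end{equation}
The first limit follows from (a). For the second, note that
$(N_0-\bar N)/N\to0$ in probability. Since $N_0/N$ is bounded, it tends to
$\eta$ in mean square. The operator $[f_a,[f_b,P]]$ equals
$2\langle\chi_0|f_af_b|\chi_0\rangle P$ plus two terms
$|\chi\rangle\langle\chi'|$ with $\chi'\perp\chi_0$, and their adjoints. For
$B=a^\dagger(\chi)a(\chi')$, assumption (b) gives
\[
\|B\Omega\|_2^2\le N\|\chi\|^2\langle a^\dagger(\chi')a(\chi')\rangle=o(N^2).
\]
The same holds for $B^\dagger$, since $\|[B,B^\dagger]\|=O(N)$. With
(\ref{modes}) this proves (\ref{lln}).

We next show that the operators (\ref{ops}) and (\ref{KC}) commute in the
limit. Let $Z$ and $Z'$ be real linear combinations of them with bounded
coefficients. Up to a constant, $Z=\hat z$ with $z=z_1+L^{-2}z_2$. Here $z_1$
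generates a flow of the kind just considered, and $z_2$ is a sum, with bounded
coefficients, of products of $P$ and smooth functions of ${\bf r}/L$. Let
${\cal H}^s$ denote the orbitals with the norm $\|(1+p^2)^{s/2}\chi\|$.

Since $\chi_0$ is bounded in ${\cal H}^1$, the operator $z_2$ is bounded on
${\cal H}^0$ and on ${\cal H}^1$, uniformly in $L$. For the same reason
$\|z_1\chi_0\|=O(L^{-3/2})$, and so $\|[z_1,z_2']\|=O(L^{-3/2})$. The
commutator $[z_1,z_1']$ is a first-order differential operator with
coefficients $O(L^{-4})$. Hence $[z,z']=O(L^{-7/2})$ as a map from
${\cal H}^1$ to ${\cal H}^0$. For $|\tau|\le1$ the unitary $e^{i\tau z}$ is
uniformly bounded on ${\cal H}^1$, because the flow is and $z-z_1$ is a bounded
perturbation. By Duhamel's formula, $e^{-iz}z'e^{iz}-z'$ and
$e^{-i(z+z')}e^{iz}e^{iz'}-1$ are therefore also $O(L^{-7/2})$ from
${\cal H}^1$ to ${\cal H}^0$. Summing over the $N$ particles, each of which has
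bounded mean kinetic energy, we find
\begin{equation}
\|[Z',e^{iZ}]\Omega\|_2=O(L^{-1/2}),\qquad
\|(e^{iZ}e^{iZ'}-e^{i(Z+Z')})\Omega\|_2=O(L^{-1/2}).
\label{commute}
\end{equation}

We can now derive a closed equation for
\[
F_L(t,q,s)=\langle e^{iZ}\rangle,\qquad Z=\sum_a(t_aS_a+q_a\xi_a)+sX .
\]
Each of the derivations $d=D_a$, $\partial/\partial t_a$,
$\partial/\partial q_a$ obeys
$de^{iZ}=i\int_0^1e^{i(1-\tau)Z}(dZ)e^{i\tau Z}d\tau$. Since
$D_aZ=\sum_b(t_bK_{ab}+q_bC_{ab})-2s\lambda_a\xi_a$, Eqs.~(\ref{lln}) and
(\ref{commute}) give
\[
\langle D_ae^{iZ}\rangle=i(t_a+q_a)F_L
-2s\lambda_a\frac{\partial F_L}{\partial q_a}+o(1).
\]
On the other hand, Eqs.~(\ref{parts}), (\ref{vacuum}) and (\ref{commute}) give
\[
\langle D_ae^{iZ}\rangle
=\tfrac12\langle S_ae^{iZ}+e^{iZ}S_a\rangle+o(1)
=-i\frac{\partial F_L}{\partial t_a}+o(1).
\]
Comparing the two, we obtain, uniformly for bounded $(t,q,s)$,
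\begin{equation}
\Big(\frac{\partial}{\partial t_a}
+2is\lambda_a\frac{\partial}{\partial q_a}+t_a+q_a\Big)F_L=o(1).
\label{pde}
\end{equation}

To pass to the limit, put $\ell(Z)=\|(e^{iZ}-1)\Omega\|_2$, so that
$\ell^2=2\,{\rm Re}(1-F_L)$. By (\ref{commute}), adding $Z'$ to $Z$ changes
$F_L$ by at most $\ell(Z')+o(1)$. We check that $\limsup_L\ell$ vanishes at the
origin in each of the three variables. For $t$ this follows from
$\langle S_a^2\rangle\to1$, and for $s$ from the assumed convergence of $X$.
For $q$, note that $\partial F_L/\partial t_a$ is bounded. By (\ref{pde}) so is
$s\,\partial F_L/\partial q_a$, and therefore
\[
|1-F_L(0,q,0)|\le2\ell(sX)+{\rm const}\times|q|/|s|+o(1).
\]
It suffices to take $s=|q|^{1/2}$.

The $F_L$ are thus asymptotically equicontinuous, and a subsequence converges
locally uniformly to a continuous function. By (\ref{commute}) the limit is
positive definite. Bochner's theorem shows that it is the characteristic
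function of a joint law ${\cal P}$ of classical variables, which we again call
$S_a$, $\xi_a$ and $X$. The Fourier transform of (\ref{pde}) is, in the sense
of distributions,
\[
\Big(\frac{\partial}{\partial S_a}+\frac{\partial}{\partial\xi_a}
-2\lambda_a\xi_a\frac{\partial}{\partial X}+S_a\Big){\cal P}=0 .
\]
Change variables, with unit Jacobian, to $S_a$, $R_a=\xi_a-S_a$ and
$Y=X+\sum_a\lambda_a\xi_a^2$. The equation becomes
$(\partial/\partial S_a+S_a){\cal P}=0$, so $e^{\sum_aS_a^2/2}{\cal P}$ does
not depend on the $S_a$. Consequently
\begin{equation}
X=Y-\sum_{a=1}^M\lambda_a(S_a+R_a)^2 ,
\label{structure}
\end{equation}
where the $S_a$ are standard Gaussian variables, independent of each other and
of $(R,Y)$. The extraction of an independent Gaussian from covariance under
shifts is the idea behind H\'ajek's convolution theorem in statistics
\cite{HAJ}. We have implemented it with Stein's characterization of the
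Gaussian \cite{STE}.

Averaging over the $S_a$ gives
\[
{\sf E}\,e^{isX}=\prod_a(1+2is\lambda_a)^{-1/2}\;
{\sf E}\exp\Big[isY+\sum_a\frac{R_a^2}{2}
\Big(\frac1{1+2is\lambda_a}-1\Big)\Big].
\]
For fixed $(R,Y)$ the exponential on the right is the characteristic function
of a shifted compound Poisson law. Hence ${\sf E}\,e^{isX}$ divided by
$\prod_ae^{is\lambda_a}(1+2is\lambda_a)^{-1/2}$ is a characteristic function,
for every finite set of modes. Since $\sum_a\lambda_a^2<\infty$, the product
over all modes converges to a continuous function without zeros. L\'evy's
continuity theorem then gives our second result.

{\it Assume (a) and (b), and either a regular potential or (c). Every limiting
distribution of $X=\hbar^2(N_0-\bar N)/(mk_BTL^2)$ is the law of}
\begin{equation}
Y_*-\frac{n_0}{n}\sum_{{\bf n}\ne0}\frac{g_{\bf n}^2-1}{4\pi^2|{\bf n}|^2},
\label{conv}
\end{equation}
{\it where the $g_{\bf n}$ are independent standard Gaussian variables and
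$Y_*$ is independent of them. Whether or not such a limit exists,}
\begin{equation}
\liminf_{V\to\infty}\frac{\langle\delta N_0^2\rangle}{V^{4/3}}\ge
A\Big(\frac{n_0}{n}\Big)^2\Big(\frac{mk_BT}{\hbar^2}\Big)^2 .
\label{sharp}
\end{equation}

To obtain (\ref{sharp}), take $\bar N=\langle N_0\rangle$ and a sequence
realizing the lower limit. If that limit is infinite there is nothing to prove.
Otherwise $X$ converges in law along a subsequence. By Fatou's lemma
$\lim\langle X^2\rangle$ is at least the variance of (\ref{conv}), and this is
at least $2\sum_a\lambda_a^2=A\eta^2$.

With $n_0=n$ and $Y_*=0$, Eq.~(\ref{conv}) is the large-volume distribution of
Bogoliubov theory \cite{KKS}, and (\ref{sharp}) becomes an equality. Thus,
once the condensate fraction is given, the effects neglected in that theory can
only add independent noise. In particular a limiting law is never Gaussian.
Indeed, the sum of two $g_{\bf n}^2$ with $|{\bf n}|=1$ is exponentially
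distributed, so that
${\rm Prob}(X<-x)\ge{\rm const}\times e^{-2\pi^2x/\eta}$ for $x>0$.

Equation (\ref{structure}) also accounts for most of the difference between
(\ref{sharp}) and (\ref{hydro}). At fixed $(R,Y)$ the variance of $X$ is
$\sum_a\lambda_a^2(2+4R_a^2)$, and ${\sf E}R_a^2={\sf E}\xi_a^2-1$. In
hydrodynamics the phase fluctuations are $\langle\xi_a^2\rangle=n/n_s$, which
is Josephson's relation \cite{JOS}. Let us use this to define $n_s$, in the
precise form
\[
\frac n{n_s}=\inf_a\,\lim_{\Lambda\to\infty}\,\liminf_{L\to\infty}
\big\langle\min(\xi_a^2,\Lambda)\big\rangle .
\]
We do not prove that this agrees with other definitions of $n_s$. In every
limit ${\sf E}\xi_a^2\ge n/n_s$, so the right side of (\ref{sharp}) may be
multiplied by $2n/n_s-1$. Equivalently,
\begin{equation}
\liminf_{V\to\infty}\frac{\langle\delta N_0^2\rangle}{V^{4/3}}\ge
\Big[1-\Big(1-\frac{n_s}{n}\Big)^2\Big]
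A\Big(\frac{n_0}{n_s}\Big)^2\Big(\frac{mk_BT}{\hbar^2}\Big)^2 .
\label{ns}
\end{equation}
This bound differs from the hydrodynamic prediction (\ref{hydro}) only at
second order in the normal fraction.

We turn to a gas with a regular pair potential in a harmonic trap of frequency
$\omega_0$. The thermodynamic limit is taken at fixed $T$ and $N\omega_0^3$, so
in our units we may set $L=1/\omega_0$. The energy is again $O(N)$. Now
$\chi_0$ is the most occupied eigenfunction of the one-particle density matrix,
with $\langle N_0\rangle/N\to\eta>0$, and we keep assumption (b). In (a) we
replace $d{\bf y}$ by a limiting density profile $d\nu$, normalized to one. We
also assume that $|\chi_0|^2d{\bf r}$ converges, in the variable ${\bf y}$, to
a profile $d\nu_0$. In place of (\ref{modes}) we take any smooth $f_a$ of
compact support with
\begin{equation}
\int\nabla f_a\cdot\nabla f_b\,d\nu=\delta_{ab},\qquad
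\eta\,{\rm Cov}_{\nu_0}(f_a,f_b)=\lambda_a\delta_{ab},\qquad\lambda_a>0 .
\label{trapmodes}
\end{equation}

Three points of the proof have to be checked. The trap adds $O(NL^{-5})$ to
${\cal E}''(0)$, so (c) still holds. The orbital $\chi_0$ is bounded in
${\cal H}^1$, because $\langle N_0\rangle\|\nabla\chi_0\|^2/2$ cannot exceed
the kinetic energy. Finally, $[f_a,[f_b,P]]$ does not change if we subtract
from each function its mean in $\chi_0$, so the proof of (\ref{lln}) applies
and produces the covariance in (\ref{trapmodes}). The decomposition
(\ref{structure}) therefore holds in the trap, and
\begin{equation}
\liminf_{L\to\infty}\frac{\langle\delta N_0^2\rangle}{T^2L^4}
\ge2\sum_a\lambda_a^2 .
\label{trap}
\end{equation}

In an isotropic trap, let the $f_a$ span cut-off versions of the three
coordinates $y_a$, with bounded gradients, and then remove the cut-off. The
second moments are finite because the energy is extensive. With
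$\langle r^2\rangle_0=L^2\int y^2d\nu_0$, Eq.~(\ref{trap}) becomes
\begin{equation}
\langle\delta N_0^2\rangle\ge\frac23\,\eta^2
\Big(\frac{mk_BT\langle r^2\rangle_0}{\hbar^2}\Big)^2-o(N^{4/3}).
\label{dipole}
\end{equation}
The variance is thus at least of order $N^{4/3}$ whenever the condensate has a
size comparable with that of the whole cloud. In the ideal gas $\nu_0$ shrinks
to a point, in agreement with the normal fluctuations of Ref.~\cite{POL}. As a
check, insert the Thomas-Fermi values $\eta=1$ and
$\langle r^2\rangle_0=3R_c^2/7$. Here $R_c=a_{HO}(15Na/a_{HO})^{1/5}$, $a$ is
the scattering length and $a_{HO}=(\hbar/m\omega_0)^{1/2}$. With
$k_BT_c=\hbar\omega_0[N/\zeta(3)]^{1/3}$, the leading term of (\ref{dipole}) is
\[
\frac6{49}\,\frac{15^{4/5}}{\zeta(3)^{8/15}}\Big(\frac T{T_c}\Big)^2
\Big(\frac{ma^2k_BT_c}{\hbar^2}\Big)^{2/5}N^{4/3},
\]
which is exactly the dipole term of the series found in Ref.~\cite{GPS}.

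Some questions remain open. We have not excluded fluctuations larger than
$V^{4/3}$, nor shown that a limiting distribution exists. We have also not
proved (c) for hard cores, so for them (\ref{conv})--(\ref{ns}) require it as
an assumption, along with (a) and (b). The bounds (\ref{finite}) and
(\ref{first}) need none of the three.

Finally, the anomaly does not conflict with thermodynamic stability. Any
function of the particle positions commutes with $\Phi$, and for such an
observable the right side of (\ref{second}) vanishes. Our inequalities
therefore place no constraint on the fluctuations of the density, and they are
compatible with a finite compressibility.

\end{document}
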